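\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PIexp}{PIexp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tl}{tl}

\newcommand{\Lm}{\mathsf L}
\newcommand{\Rm}{\mathsf R}

\begin{document}

\title{Codimension growth of algebras with a Hopf algebra action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an associative $H$-module algebra, where $H$ is an arbitrary Hopf algebra over a field of characteristic $0$. We prove that either $c_n^H(A)\geqslant n!$ for all $n$, or $A$ is nilpotent, or $c_n^H(A)$ eventually lies between two positive multiples of $n^td^n$, where $d\in\mathbb N$ and $t\in\frac12\mathbb Z$. In particular, Amitsur's conjecture holds for all finite dimensional $H$-module algebras and, when $\dim H<\infty$, for all $H$-module PI-algebras. For a finite dimensional $H$-simple algebra over an algebraically closed field we show that $d=\dim A$ and $t=\frac12(1-\dim A^H)$.
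\end{abstract}

\maketitle

The codimensions of a non-nilpotent associative PI-algebra in characteristic $0$ grow like $n^td^n$. The existence of the integer exponent $d$, conjectured by Amitsur, is a theorem of A.~Giambruno and M.\,V.~Zaicev~\cite{GZbook}. That $t$ exists and is a half-integer was proved by A.~Berele and A.~Regev~\cite{BR08, Berele} for unital algebras and extended to the remaining ones in~\cite{GZ14}.

For an algebra with an action of a Hopf algebra $H$ one asks the same questions about the codimensions $c_n^H(A)$ of polynomial $H$-identities. A.\,S.~Gordienko~\cite{GorRad} proved that the exponent exists and is an integer if $A$ is finite dimensional and its Jacobson radical is $H$-invariant. In~\cite{GorTaft} he treated the finite dimensional algebras simple with respect to a Taft algebra action, whose radical need not be invariant, and obtained the bounds $Cn^r(\dim A)^n\leqslant c^H_n(A)\leqslant(\dim A)^{n+1}$. In~\cite{GorOre} he reduced the finite dimensional problem to $H$-simple algebras and solved it for iterated Ore extensions of finite dimensional semisimple Hopf algebras by skew-primitive elements. The statement for an arbitrary $H$ appears there as a conjecture of Yu.\,A.~Bahturin. For infinite dimensional PI-algebras, Ya.~Karasik~\cite{Karasik} proved Amitsur's conjecture when $H$ is finite dimensional and semisimple. The power of $n$ was found by Karasik and Yu.~Shpigelman~\cite{KS} for finite dimensional graded-simple algebras graded by a finite group.

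In this article no restriction is placed on $H$ or on $\dim A$. We prove that if $A$ is not nilpotent and $c_n^H(A)<n!$ for a single $n$, then
$$C_1n^td^n\leqslant c_n^H(A)\leqslant C_2n^td^n,\qquad d\in\mathbb N,\quad t\in\tfrac12\mathbb Z,\quad C_1,C_2>0,$$
for all large $n$ (Theorem~\ref{ThMain}). This contains Bahturin's conjecture. For every finite dimensional $H$-simple algebra over an algebraically closed field we find both numbers: $d=\dim A$ and $t=\frac12(1-\dim A^H)$ (Theorem~\ref{ThSimple}). Thus the bounds of~\cite{GorTaft} are made sharp and extended to all Hopf algebras.

We use neither a classification of $H$-simple algebras nor Kemer's representability theorem. The alternating polynomials needed for the lower bound come from the Hilbert--Mumford criterion, which we verify by means of S.\,M.~Skryabin's projectivity theorem (Section~\ref{SecTraces}). The passage to arbitrary algebras (Sections~\ref{SecOperators}--\ref{SecMult}) uses Kemer's index and the trace operators of Razmyslov and Zubrilin (see~\cite{AKK, KR}). The idea of extracting $t$ from lattice points in cones is due to Berele and Regev~\cite{BR08}.

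\section{Introduction}\label{SecIntro}

Throughout, $F$ is a field of characteristic $0$ and $H$ is a Hopf algebra over $F$. Algebras are associative and need not have a unit. An \textit{$H$-module algebra} is an algebra $A$ which is a left $H$-module satisfying $h(ab)=(h_{(1)}a)(h_{(2)}b)$. Put $A^H:=\{a\in A\mid ha=\varepsilon(h)a \text{ for all } h\in H\}$. We write $\Lm_a$ and $\Rm_a$ for the operators of left and right multiplication by $a$. The algebra $A$ is \textit{$H$-simple} if $A^2\neq0$ and its only $H$-invariant ideals are $0$ and $A$. A finite dimensional $A$ is \textit{$H$-semisimple} if it has no nonzero nilpotent $H$-invariant ideals.

Let $F\langle X|H\rangle$ be the free non-unital $H$-module algebra on $X=\{x_1,x_2,\ldots\}$, and let $\Id^H(A)$ consist of its elements that vanish under all evaluations in $A$. The \textit{codimension} $c_n^H(A)$ is the dimension of the span of all $(h_1x_{\sigma(1)})\cdots(h_nx_{\sigma(n)})$, $h_i\in H$, $\sigma\in S_n$, modulo $\Id^H(A)$. Codimensions do not change under extensions of the base field, so in the proofs \textit{we assume that $F$ is algebraically closed}.

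We need the following facts about a finite dimensional $H$-semisimple algebra $V$.
\begin{enumerate}
\item[(S1)] $V$ is a direct sum of $H$-invariant ideals which are $H$-simple algebras with $H$-invariant units (Skryabin and Van Oystaeyen; see~\cite[Theorem~1.1]{Skr11} and~\cite[Theorem~2.4, Lemma~2.5]{GorOre}).
\item[(S2)] $V$ is a Frobenius algebra. Every finite dimensional unital right $V$-module $P$ with an $H$-action such that $h(pv)=(h_{(1)}p)(h_{(2)}v)$ is projective over $V$.
\end{enumerate}
By (S1), it suffices to know (S2) for $H$-simple $V$. Skryabin~\cite[Theorems~3.5 and~4.2]{Skr07} proves it for finite dimensional simple comodule algebras over a weakly finite Hopf algebra and their relative Hopf modules. (A ring is weakly finite if one-sided inverses of square matrices over it are two-sided.) We apply this to the finite dual $H^\circ$. It is weakly finite because it embeds in the product of the algebras $C^*$ over the finite dimensional subcoalgebras $C\subseteq H$.

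We also use several classical theorems (see~\cite{GZbook, KR}). The ordinary codimensions of a PI-algebra are exponentially bounded (Regev). A finitely generated PI-algebra has polynomial growth (Shirshov) and satisfies all multilinear identities alternating in sufficiently many variables (Kemer). A finitely generated algebraic algebra of bounded degree is finite dimensional (Kaplansky). The identity $x^m\equiv0$ implies $x_1\cdots x_\ell\equiv0$ for some $\ell=\ell(m)$ (Nagata--Higman).

We write $a_n\lesssim b_n$ if $a_n\leqslant Cb_n$ for some $C$ and all large $n$, and $a_n\asymp b_n$ if both $a_n\lesssim b_n$ and $b_n\lesssim a_n$. A sequence is \textit{negligible} if it is $O(\theta^n)$ for some $\theta<1$.

Fix $k,l\in\mathbb Z_+$ with $d:=k+l\geqslant1$. We regard a pair of partitions $\omega=(\alpha;\beta)$ as a vector padded with zeros, and put $|\omega|:=|\alpha|+|\beta|$, $\mathbf 1_{k,l}:=((1^k);(1^l))$, $\xi(\omega):=\omega-\frac{|\omega|}{d}\mathbf 1_{k,l}$. For $c>0$ let
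$$W_c(\omega):=\exp\Bigl(-\frac{c\,\|\xi(\omega)\|^2}{|\omega|+1}\Bigr)\prod_{i<j\leqslant k}(\alpha_i-\alpha_j+1)\prod_{i<j\leqslant l}(\beta_i-\beta_j+1),$$
where the norm is Euclidean. Since $\|\xi(\omega)\|\leqslant2|\omega|$,
\begin{equation}\label{EqStable}
W_c(\omega)\asymp W_c(\omega')\quad\text{if $\|\omega-\omega'\|$ is bounded.}
\end{equation}

For $\lambda\vdash n$ let $\omega(\lambda)=(\alpha;\beta)$, where $\alpha_i$ counts the boxes of the $i$th row lying on or to the right of the diagonal, and $\beta_j$ counts the boxes of the $j$th column lying below it. Let $D_\lambda$ be the dimension of the irreducible $S_n$-module of shape $\lambda$. Let $\tl(\lambda)$ be the number of boxes outside the first $k$ rows and the first $l$ columns. We call $\lambda$ \textit{$(k,l)$-balanced} if $\|\xi(\omega(\lambda))\|\leqslant \frac n{2d}$, and \textit{$(d,q)$-thin} if it has, in total, at most $d$ rows and columns longer than $q$. All other boxes of a thin partition lie in the square $(q^q)$.

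\begin{lemma}\label{LemDim}
Fix $d,q\in\mathbb N$ and let $\lambda\vdash n$ be $(d,q)$-thin. If $\lambda$ is not $(k,l)$-balanced for any $k+l=d$, then $d^{-n}D_\lambda$ is negligible, uniformly in $\lambda$. If $\lambda$ is $(k,l)$-balanced, then
$$W_{c_1}(\omega(\lambda))\lesssim \frac{D_\lambda}{d^n\, n^{\tl(\lambda)-(k^2+l^2-1)/2}}\lesssim W_{c_2}(\omega(\lambda)),$$
where $c_1,c_2>0$ and the implied constants do not depend on $\lambda$.
\end{lemma}
\begin{proof}
A standard tableau is determined by the sets of entries in the parts of the diagram counted by $\alpha_i$ and $\beta_j$. Hence $D_\lambda\leqslant\exp(n\,\mathrm{Ent}(\omega(\lambda)/n))$, where $\mathrm{Ent}$ is the entropy. In the first case the limit points of $\omega(\lambda)/n$ form a compact set of probability vectors with at most $d$ nonzero entries, none equal to any $\mathbf 1_{k,l}/d$. Their entropy is less than $\log d$.

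In the second case, for large $n$, the first $k$ rows and the first $l$ columns have lengths $\asymp n$, and $\tl(\lambda)\leqslant q^2$. Put $a_i:=\lambda_i-l$ for $i\leqslant k$ and $b_j:=\lambda'_j-k$ for $j\leqslant l$, where $\lambda'$ is the conjugate partition. The $kl$ hooks in the corner rectangle have lengths $\asymp n$. The hooks to the right of it are those of $a$, except that boundedly many hooks of length $\asymp n$ are longer by a bounded amount. The same holds for $b$. By the hook formula,
$$D_\lambda\asymp \frac{n!}{n^{kl}}\frac{D_a}{|a|!}\frac{D_b}{|b|!}\asymp n^{\tl(\lambda)-\binom k2-\binom l2}\,\frac{(|a|+|b|)!}{\prod a_i!\prod b_j!}\prod_{i<j}(a_i-a_j+1)\prod_{i<j}(b_i-b_j+1).$$
By Stirling's formula, the multinomial coefficient is $\asymp n^{-(d-1)/2}\exp(n\,\mathrm{Ent}(p))$, where $p=(a;b)/(|a|+|b|)$. It remains to note that $\log d-\mathrm{Ent}(p)\asymp\|p-\mathbf 1_{k,l}/d\|^2$.
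\end{proof}

\section{Traces in $H$-semisimple algebras}\label{SecTraces}

In this section $K\supseteq F$ is an algebraically closed field and $V\neq 0$ is a finite dimensional $H\otimes K$-semisimple $K$-algebra with a basis $w_1,\ldots,w_e$.

A \textit{trace polynomial} is a polynomial in commuting symbols $\Tr(u)$, where $u$ is a word in the elements of $H$ and in symbols $\eta_1,\ldots,\eta_e$. The group $\GL_e$ acts on trace polynomials by linear changes of the $\eta_i$, with $\Tr$ extended linearly. Replacing $\eta_i$ by $\Lm_{w_i}$ and $\Tr$ by the trace on $V$, we obtain from a trace polynomial $\Phi$ a scalar $\Phi(w_1,\ldots,w_e)$.

\begin{theorem}\label{ThSemiInv}
There exist $a\in\mathbb N$ and a trace polynomial $\Phi$ with coefficients in $F$ such that $\gamma\Phi=(\det\gamma)^a\Phi$ for all $\gamma\in\GL_e$ and $\Phi(w_1,\ldots,w_e)\neq0$.
\end{theorem}

The proof rests on one lemma. Let $O:=K[[\pi]]$, $\mathbb K:=K((\pi))$, $V_O:=V\otimes O$, $V_{\mathbb K}:=V\otimes\mathbb K$.

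\begin{lemma}\label{LemLattice}
Let $\Lambda_0\subset V_{\mathbb K}$ be an $H$-invariant $O$-lattice. Suppose that $\gamma\in\GL_e(\mathbb K)$ and that the elements $w_i':=\sum_j\gamma_{ij}w_j$ satisfy $w_i'\Lambda_0\subseteq\Lambda_0$. Then $\det\gamma\in O$.
\end{lemma}
\begin{proof}
The lattice $\Lambda:=\Lambda_0V_O$ is an $H$-invariant right $V_O$-module, and $w_i'\Lambda\subseteq\Lambda$. By (S2), $P:=\Lambda/\pi\Lambda$ is a projective $V$-module. A $V$-linear section $P\to\Lambda$ extends to a map $P\otimes O\to\Lambda$, which is an isomorphism by Nakayama's lemma. Thus $P\otimes\mathbb K\cong V_{\mathbb K}$, and $P\cong V$ by the Noether--Deuring theorem. Therefore $\Lambda=uV_O$ for an invertible $u\in V_{\mathbb K}$, and $u^{-1}w_i'u\in V_O$ for all $i$. Taking the determinant of the coordinates of these $e$ elements, we get $\det\gamma\cdot\det\Rm_u/\det\Lm_u\in O$. Since $V$ is Frobenius, its left regular representation is equivalent to the transpose of its right regular representation. Hence $\det\Lm_u=\det\Rm_u$.
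\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSemiInv}]
We use the Hilbert--Mumford criterion in King's form~\cite[Proposition~2.5]{King}. Let a reductive group act linearly on a space $Y$, let $\chi$ be a character trivial on the kernel of the action, and let $y\in Y$. Suppose that $\chi(\rho(\pi))$ has no pole at $\pi=0$ whenever $\rho$ is a one-parameter subgroup for which $\lim_{\pi\to0}\rho(\pi)y$ exists. Then some polynomial semi-invariant of weight $\chi^a$, $a\geqslant1$, does not vanish at $y$.

Choose $h_1,\ldots,h_b\in H$ spanning the image of $H\otimes K$ in $\End V$. Put $Y:=(\End V)^e\oplus(\End V)^b$ and $y:=(\Lm_{w_1},\ldots,\Lm_{w_e};h_1,\ldots,h_b)$. Let $\GL_e$ take linear combinations of the first $e$ components, let $\GL(V)$ act by conjugation, and put $\chi(\gamma,g):=\det\gamma$. If $(\gamma(\pi),g(\pi))y$ has a limit, then $\Lambda_0:=g(\pi)^{-1}V_O$ and $\gamma(\pi)$ satisfy the hypotheses of Lemma~\ref{LemLattice}. So the criterion applies.

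The resulting semi-invariant is $\GL(V)$-invariant. By the first fundamental theorem for matrix invariants~\cite{Procesi}, it is given by a trace polynomial. By the complete reducibility of $\GL_e$-modules, this trace polynomial can be chosen to be semi-invariant itself. Finally, semi-invariance is a system of linear equations over $\mathbb Q$, so the solutions with coefficients in $F$ span all solutions. One of them is nonzero at $y$.
\end{proof}

\section{$H$-simple algebras}\label{SecSimple}

Here we find the exact order of growth in the $H$-simple case.

\begin{theorem}\label{ThSimple}
Let $A$ be a finite dimensional $H$-simple algebra, where $H$ is any Hopf algebra over an algebraically closed field of characteristic $0$. Then there exist $C_1,C_2>0$ such that, with $t=\frac12(1-\dim A^H)$,
$$C_1n^t(\dim A)^n\leqslant c_n^H(A)\leqslant C_2n^t(\dim A)^n\quad\text{for all }n\in\mathbb N.$$
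\end{theorem}

We need two lemmas. Put $d:=\dim A$. Let $\Gamma$ be the algebraic group of automorphisms of $A$ that commute with $H$, and let $g:=\dim\Gamma$. The space $A$ is irreducible under the operators $\Lm_a$, $\Rm_a$, $h\in H$. Hence the operators $\Lm_a\Rm_bh$ span $\End A$, and every central element of $A^H$ is a scalar.

\begin{lemma}\label{LemAut}
$g=\dim A^H-1$.
\end{lemma}
\begin{proof}
The Lie algebra of $\Gamma$ consists of the derivations $\partial$ commuting with $H$. It suffices to show that each of them is the commutator with an element of $A^H$. Consider the Ore extension $A[x;\partial]$, where $xa=ax+\partial a$, with $H$ acting on the coefficients. The operators $\Lm_a\Rm_bh$, $a,b\in A$, span a finite dimensional algebra of operators on it. All factors of the filtration by degree are isomorphic to the irreducible module $A$. A module with a finite dimensional socle over a finite dimensional algebra is finite dimensional. Hence $A[x;\partial]$ contains a copy of $A$ other than the constants.

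The image $z=z_nx^n+z_{n-1}x^{n-1}+\ldots$ of $1$ in this copy has degree $n\geqslant1$, commutes with $A$, and has coefficients in $A^H$. Then $z_n$ is central, so we may take $z_n=1$. Comparing the coefficients of $x^{n-1}$ in $za=az$ gives $n\,\partial a=az_{n-1}-z_{n-1}a$.
\end{proof}

Let $\mathcal A$ be the algebra of polynomial maps $A^d\to A$ given by $H$-polynomials in $x_1,\ldots,x_d$. Its component of degree $n$ is the $\GL_d$-module $\bigoplus_{\lambda\vdash n}m_\lambda U_\lambda$, where $U_\lambda$ is irreducible of highest weight $\lambda$. Since polynomials alternating in $d+1$ variables vanish on $A$, we have $c_n^H(A)=\sum m_\lambda D_\lambda$. Let $\mathcal A_{n,L}$ be the sum of the components with $\lambda\vdash n$ and $\lambda_d\geqslant n/d-L$. Denote by $\det$ the determinant of $(x_1,\ldots,x_d)\in A^d$. By Cauchy's formula, $\mathcal A_{n,L}$ consists of the elements of degree $n$ in $\mathcal A$ that are divisible by $\det^j$ as polynomial maps, where $j=\max(0,\lceil n/d-L\rceil)$.

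\begin{lemma}\label{LemCount}
Put $b:=d^2-g-1$. There exists $C$ such that $\dim\mathcal A_{n,L}\leqslant CL^b$ for all $n$ and all $L\geqslant1$, and $\dim\mathcal A_{n,C\sqrt n}\gtrsim n^{b/2}$.
\end{lemma}
\begin{proof}
The group $\Gamma\times F^\times$ acts freely on the open set of bases in $A^d$. Let $S$ be a $b$-dimensional affine subspace through a basis, transversal to its orbit. The union of the orbits meeting $S$ is dense. Homogeneous elements of $\mathcal A$ are equivariant, so they are determined by their restrictions to $S$. If $\det^j\varphi\in\mathcal A_{n,L}$, then $\varphi|_S$ is a polynomial map of degree at most $dL$ in $b$ variables. This gives the upper bound.

Let $\mathcal S$ be the algebra of functions on $A^d$ generated by $\tr T$, where $T$ is a word in $\Lm_{x_i}$, $\Rm_{x_i}$ and elements of $H$. It is finitely generated~\cite{Procesi}. Suppose that $\mathcal S$ does not separate the bases $(w_i)$ and $(w_i')$, and let $\psi$ be the linear map $w_i\mapsto w'_i$. Irreducible representations with equal characters are equivalent. Hence there is $\varphi\in\GL(A)$ commuting with $H$ such that $\varphi\Lm_a=\Lm_{\psi a}\varphi$ and $\varphi\Rm_a=\Rm_{\psi a}\varphi$ for all $a$. Then $\psi$ is an algebra automorphism, and $\varphi(a)=\psi(a)\varphi(1)=\varphi(1)\psi(a)$. The element $\varphi(1)$ is central and invariant, hence a scalar, so $\psi\in\Gamma$. It follows that $\mathcal S$ has transcendence degree at least $d^2-g=b+1$.

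By Theorem~\ref{ThSemiInv}, $\mathcal S$ contains a positive power $s_0$ of $\det$. Extend it to algebraically independent homogeneous elements $s_0,\ldots,s_b$. Passing to powers, we may assume that they have the same degree $D$.

Let $I\subseteq\mathcal A$ be spanned by the elements $f(x_1,\ldots,x_d;u_1,\ldots,u_m)$, where $f$ is a multilinear $H$-polynomial alternating in the first $d$ variables and $u_i\in\mathcal A$. We have $\mathcal SI\subseteq I$, since
$$(\tr T)\,f(x_1,\ldots,x_d;u)=\sum_if(x_1,\ldots,Tx_i,\ldots,x_d;u).$$
Moreover, $I\neq0$. Indeed, for a basis $(w_i)$ choose $T_i\in\End A$ with $T_iw_j=\delta_{ij}1$. Then $\sum_\sigma(\operatorname{sign}\sigma)(T_1w_{\sigma(1)})\cdots(T_dw_{\sigma(d)})=1$. Expand the $T_i$ in the operators $\Lm_a\Rm_{a'}h$, and replace the coefficients $a,a'$ by the corresponding linear combinations of the $x_i$.

Take a homogeneous $0\neq f\in I$ and write $n=\deg f+jD+i$ with $0\leqslant i<D$. For large $n$, the elements $s_0^{j_0}\cdots s_b^{j_b}fx_1^i$ with $j_0+\ldots+j_b=j$ and $j_1+\ldots+j_b\leqslant\sqrt n$ are linearly independent and lie in $\mathcal A_{n,C\sqrt n}$ for a suitable $C$. There are $\asymp n^{b/2}$ of them.
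\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThSimple}]
Apply Lemma~\ref{LemDim} with $k=q=d$ and $l=0$. The sum $\sum_{\lambda\vdash n} m_\lambda$ is polynomially bounded, so the shapes that are not balanced can be ignored. By Weyl's dimension formula, the product in $W_c(\omega(\lambda))$ is $\asymp\dim U_\lambda$. Also, $\|\xi(\omega(\lambda))\|+1\asymp n/d-\lambda_d+1$. Lemma~\ref{LemCount} gives
$$n^{b/2}\lesssim\dim\mathcal A_{n,C\sqrt n}\lesssim\frac{c_n^H(A)}{d^nn^{-(d^2-1)/2}}\lesssim\sum_{i\geqslant1}\exp(-c(i-1)^2)\dim\mathcal A_{n,i\sqrt n}\lesssim n^{b/2}$$
for some $c>0$. Thus $c_n^H(A)\asymp n^{-g/2}d^n$. Now use Lemma~\ref{LemAut} and the inequality $c_n^H(A)\geqslant1$.
\end{proof}

\begin{example}
Let $H=H_{m^2}(\zeta)$ be a Taft algebra with the group-like generator $c$ and the skew-primitive generator $v$. By~\cite{GorTaft}, a non-semisimple finite dimensional $H$-simple algebra $A$ is determined by the $\mathbb Z_m$-graded-simple algebra $B=\ker v$, and $\dim A=m\dim B$. Here $A^H=B^{(0)}$, so
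$$c_n^H(A)\asymp n^{(1-\dim B^{(0)})/2}\,(m\dim B)^n.$$
\end{example}

\begin{example}
For $H=F$ and $A=M_k(F)$ we get Regev's order of growth $n^{(1-k^2)/2}k^{2n}$. For $H=(FG)^*$, where $G$ is a finite group, $A^H$ is the neutral component of the grading, and we get the value of $t$ found in~\cite{KS}.
\end{example}

\section{Trace operators}\label{SecOperators}

In this section we attach $H$-semisimple algebras to polynomials with many alternations.

Let $R$ be a relatively free $H$-module algebra on a countable set $X$, and suppose that $H$ acts on $R$ through a finite dimensional quotient $E$. A \textit{letter} is an element $hx$, where $x\in X$ and $h$ belongs to a fixed basis of $E$. A \textit{substitution} is an endomorphism of $R$ commuting with $H$.

A \textit{T-module} $Q$ is a quotient of a finite direct sum of tensor powers $R^{\otimes r}$, $r\geqslant0$, by a subspace invariant under all substitutions. We call its elements \textit{polynomials}. The images of tensor products of words in the letters are \textit{monomials}. Let $Q[Z]$ be the space of polynomials in the variables $Z\subset X$, and let $Q_n$ be the $S_n$-module of multilinear polynomials in $x_1,\ldots,x_n$.

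Suppose that $Q$ has \textit{height less than $p$}, that is, all polynomials alternating in $p$ variables are zero. Let $e$ be the largest integer such that for every $q$ some nonzero multilinear polynomial alternates in $q$ disjoint sets of size $e$. We put $e=0$ if $Q_n=0$ for large $n$; for the rest of this section let $e\geqslant1$. Sets of sizes $e$ and $e+1$ are called \textit{small} and \textit{big}. Let $s$ be the largest integer such that for every $q$ some nonzero multilinear polynomial alternates in $s$ big and $q$ small sets, all disjoint. The pair $(e,s)$ is the \textit{index} of $Q$. Choose $\mu$ such that
\begin{equation}\label{EqKemer}
\text{a polynomial alternating in $s+1$ big and $\mu$ small sets is zero.}
\end{equation}

Fix $s$ big and $\mu+2$ small disjoint sets, and call their elements \textit{reserved} variables. Let $m$ be the number of reserved variables, and let $Y=\{u_1,\ldots,u_e\}$ and $Y'$ be two of the small sets. Let $\mathcal M\subseteq Q$ consist of the polynomials that are multilinear in the reserved variables and alternate in each of the fixed sets. Let $Q'$ be the span of the images of $\mathcal M$ under all substitutions. Then $Q/Q'$ is a T-module whose index is lexicographically smaller.

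Fix a set $Z$ of $p$ non-reserved variables. Let $M\subseteq\mathcal M$ consist of the polynomials whose non-reserved variables lie in $Z$. We grade $M$ by the degree in $Z$. Consider the multilinear elements of $\mathcal M$ that alternate in $q$ further small sets, and substitute elements of $R[Z]$ for their non-reserved variables. Let $M(q)\subseteq M$ be the span of the results. By Schur--Weyl duality and the bound on the height, a nonzero multilinear polynomial remains nonzero after some substitution of elements of $Z$ for its non-reserved variables. Hence $M(q)\neq0$ for all $q$.

Let $\mathcal E$ be the unital algebra of operators on $R$ generated by $H$ and by the $\Lm_w,\Rm_w$, where $w$ involves no reserved variables. Let $\mathcal E[Z]$ be defined in the same way with $w\in R[Z]$. For $T\in\mathcal E$ and $f\in\mathcal M$ put
$$\delta(T)f:=\sum_{i=1}^ef\big|_{u_i\mapsto Tu_i}\in\mathcal M.$$
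Let $\mathcal T\subseteq\End M$ be the algebra generated by the $\delta(T)$, $T\in\mathcal E[Z]$.

\begin{theorem}\label{ThPoint}
There exists $q_0$ with the following property. For every $0\neq f\in M(q_0)$ there are an algebraically closed field $K\supseteq F$, an $H\otimes K$-semisimple quotient $V$ of $R[Z]\otimes K$ with $\dim_KV=e$, and a homomorphism $\kappa\colon\mathcal T\to K$ that vanishes on the annihilator of $f$ and satisfies
$$\kappa(\delta(T))=\tr_VT\quad\text{for all }T\in\mathcal E[Z].$$
\end{theorem}

We begin with three lemmas. The first is the Razmyslov--Zubrilin argument (cf.~\cite{AKK, KR}), which we repeat in the form that we need.

A \textit{slot} is a polynomial $g(x)\in\mathcal M$ whose non-reserved variables lie in $Z\cup\{x\}$ and which is linear in the additional variable $x$. Thus $g(w)\in M$ for $w\in R[Z]$, and $g(Tx)$ is a slot for $T\in\mathcal E[Z]$. Let $\sigma_j(T)$ be obtained by substituting $\delta(T),\ldots,\delta(T^j)$ for the power sums in the Newton formula for the $j$th elementary symmetric function, with $\sigma_0(T)=1$.

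\begin{lemma}\label{LemCH}
The operators $\delta(T)$ commute. For every slot $g$, every $T\in\mathcal E[Z]$ and every $w\in R[Z]$,
\begin{equation}\label{EqCH}
\sum_{j=0}^e(-1)^j\sigma_j(T)\,g(T^{e-j}w)=0.
\end{equation}
\end{lemma}
\begin{proof}
Let $f\in\mathcal M$. By Pieri's rule, the module it generates under the permutations of $Y\cup Y'$ is multiplicity free, and its shapes have at most two columns. By~\eqref{EqKemer}, no column is longer than $e$, so only the shape $(2^e)$ can occur. In this module the vector alternating in $Y$ and in $Y'$ is realized as a product of two determinants. Thus every $f\in\mathcal M$ is fixed by the interchange of $Y$ and $Y'$. Applying this to $f$ and to $\delta(T)f$, we see that $\delta(T)$ can be computed with $Y'$ in place of $Y$. Substitutions in $Y$ commute with substitutions in $Y'$, which proves the first assertion.

Let $T_0$ be the substitution $x\mapsto Tx$, let $T_i$ be $u_i\mapsto Tu_i$, and let $\tau_i$ be the transposition of $x$ and $u_i$. The $T_i$ commute, and $\sigma_j(T)$ is the $j$th elementary symmetric function of $T_1,\ldots,T_e$. By~\eqref{EqKemer}, the alternation of a slot $g'$ in $Y\cup\{x\}$ is zero, that is, $g'=\sum_i\tau_ig'$. For $g'=T_0^jg$ this gives $T_0^jg=\sum_iT_i^j\tau_ig$. Hence
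$$\prod_{b=1}^e(T_0-T_b)\,g=\sum_{i=1}^e\prod_{b=1}^e(T_i-T_b)\,\tau_ig=0.$$
Now substitute $w$ for $x$.
\end{proof}

\begin{lemma}\label{LemFG}
The algebra $\mathcal T$ is finitely generated, and $M$ is a finitely generated $\mathcal T$-module.
\end{lemma}
\begin{proof}
By the Nagata--Higman theorem, there is $\ell$ such that every word of length $\ell$ in the letters of $R[Z]$ lies in the ideal of $R[Z]$ generated by the $(e+1)$st powers. There are finitely many such words, so finitely many powers $w_i^{e+1}$ suffice. Let $\mathcal T'$ be generated by the $\delta(\Lm_u)$, where $u$ runs over the homogeneous components of the $w_i^j$, $1\leqslant j\leqslant e$. Let $\mathcal T'_+$ be its part of positive degree. By~\eqref{EqCH} with $T=\Lm_{w_i}$ and $w=w_i$, we have $g(w_i^{e+1})\in\mathcal T'_+M$ for every slot $g$. Hence $g(w)\in\mathcal T'_+M$ for every slot $g$ and every word $w$ of length $\ell$.

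The space $M$ is spanned by alternations of monomials. A monomial of large degree contains a subword of length $\ell$ without reserved variables, so its alternation is of the form $g(w)$. Thus $M/\mathcal T'_+M$ is finite dimensional, and $M$ is finitely generated over the Noetherian algebra $\mathcal T'$. Consequently $\mathcal T\subseteq\End_{\mathcal T'}M$ is a finite $\mathcal T'$-module.
\end{proof}

The next lemma will be used in Section~\ref{SecMult}. It is a form of the shortening argument from the theory of T-spaces, which goes back to A.\,V.~Grishin~\cite{Grishin}.

\begin{lemma}\label{LemShort}
There is $\ell$ such that $Q'[Z]$ is spanned by the polynomials obtained from elements of $M$ by substituting elements of $R[Z]$ of degree at most $\ell$ for the reserved variables.
\end{lemma}
\begin{proof}
Let $j$ be the size of one of the fixed sets, and let $C$ be the $j$th tensor power of $R[Z]$ with a unit adjoined. For $w\in R[Z]$ let $w^{(i)}\in C$ be $w$ placed in the $i$th factor, and put $\hat w:=\sum_iw^{(i)}$. Consider the right ideal $J:=\sum_w\hat wC$ and the set $I:=\{w\mid w^{(1)}\in J\}$. Clearly, $I$ is a right ideal of $R[Z]$. It is a left ideal too, since
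$$(vw)^{(1)}=\hat vw^{(1)}-w^{(1)}\sum_{i>1}v^{(i)}.$$
The equality $\prod_i(w^{(1)}-w^{(i)})=0$ and Newton's formulas give $w^j\in I$ for all $w$. By the Nagata--Higman theorem, $I$ contains all words of some length $\ell$. We choose one $\ell$ for both $j=e$ and $j=e+1$.

The space $Q'[Z]$ is spanned by values of elements $f\in M$ at words in the letters of $R[Z]$. Suppose that the arguments in one of the fixed sets are $wv_1,v_2,\ldots,v_j$, where $w$ has length $\ell$. Write $w^{(1)}$ as a sum of terms $\hat a\,(a_1\otimes\dots\otimes a_j)$ with homogeneous factors of total degree $\ell$. Then our value is a sum of values of the polynomials $\sum_if|_{x_i\mapsto ax_i}\in M$ at the arguments $a_1v_1,\ldots,a_jv_j$, where $x_i$ runs over the set in question. The total degree of the arguments has dropped by $\deg a\geqslant1$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThPoint}]
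By Lemma~\ref{LemFG} and primary decomposition, $M$ embeds in the product of the modules $M_{\mathfrak p}/\mathfrak p^aM_{\mathfrak p}$, where $a$ is large and $\mathfrak p$ runs over the finitely many associated primes of $M$. The spaces $M(q)$ decrease. Choose $q_0$ so that if some $M(q)$ has zero image in one of these modules, then so does $M(q_0)$. Given $0\neq f\in M(q_0)$, choose $\mathfrak p$ for which the image of $f$ is nonzero. Then $\mathfrak p$ contains the annihilator of $f$, and no $M(q)$ has zero image.

The Artinian local ring $\mathcal T_{\mathfrak p}/\mathfrak p^a\mathcal T_{\mathfrak p}$ has a coefficient field $K_0\supseteq F$. Let $K$ be the algebraic closure of $K_0$, let $\kappa\colon\mathcal T\to K$ be the residue map, and put $\overline M:=(M_{\mathfrak p}/\mathfrak p^aM_{\mathfrak p})\otimes_{K_0}K$. For the rest of the proof we extend the scalars in $H$, $R$, $Q$, $\mathcal E[Z]$ and $\mathcal T$ to $K$ and keep the notation. We get a $\mathcal T$-linear map $\varphi\colon M\to\overline M$ such that $\mathfrak n^a\overline M=0$ for $\mathfrak n:=\ker\kappa$, and $\varphi(M(q))\neq0$ for all $q$.

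Consider the $H$-invariant ideal
$$I:=\{w\in R[Z]\mid\varphi(g(w))=0\text{ for all slots }g\}.$$
For $T\in\mathcal E[Z]$ put $\chi_T(t):=\sum_{j=0}^e(-1)^j\kappa(\sigma_j(T))t^{e-j}$. By~\eqref{EqCH},
$$\varphi\bigl(g(\chi_T(T)w)\bigr)=\sum_j(-1)^j\bigl(\kappa(\sigma_j(T))-\sigma_j(T)\bigr)\varphi\bigl(g(T^{e-j}w)\bigr).$$
By induction, $\varphi(g(\chi_T(T)^iw))\in\mathfrak n^i\overline M$ for all $g$ and $w$. Hence $\chi_T(T)^a$ annihilates $R[Z]/I$. Taking $T=\Lm_w$, we see that the finitely generated algebra $R[Z]/I$ is algebraic of bounded degree, and so is finite dimensional. Let $J/I$ be its largest nilpotent $H$-invariant ideal, say $J^b\subseteq I$. The algebra $V:=R[Z]/J$ is $H$-semisimple.

Suppose that $\dim V<e$. Choose a basis of $R[Z]$ in which fewer than $e$ elements lie outside $J$. The space $M(q)$ is spanned by values at elements of this basis, and in a nonzero value each of the $q$ further small sets receives an element of $J$. Write the polynomial being evaluated as a combination of monomials alternated in the fixed sets of reserved variables. The reserved variables and the tensor signs cut a monomial into boundedly many subwords. If $q$ is large, one of the subwords receives at least $b$ elements of $J$. So each term has the form $g(w)$ with $w\in J^b\subseteq I$, and $\varphi(M(q))=0$. This contradiction shows that $\dim V\geqslant e$.

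By (S1), $V$ is a direct sum of $H$-simple ideals $V_i$. They are irreducible and pairwise non-isomorphic $\mathcal E[Z]$-modules, so the image of $\mathcal E[Z]$ in $\End V$ is $\prod_i\End V_i$. Hence $\mathcal E[Z]$ is spanned by elements $T$ having $\dim V$ distinct eigenvalues on $V$. All these eigenvalues are roots of $\chi_T$, which has degree $e$. Therefore $\dim V=e$ and $\chi_T$ is the characteristic polynomial of $T$. In particular, $\kappa(\delta(T))=\tr_VT$ for such $T$, and by linearity for all $T$.
\end{proof}

\section{Multiplicities}\label{SecMult}

We keep the assumptions on $R$ and suppose in addition that $R$ is a PI-algebra. Let $N$ be any T-module over $R$, and let $m_\lambda$ be the multiplicity of the shape $\lambda\vdash n$ in $N_n$. The $\lambda$ with $m_\lambda\neq0$ are the \textit{shapes of $N$}. Let $d(N)$ be the least $d\geqslant0$ such that, for some $q$, all shapes of $N$ are $(d,q)$-thin. For fixed $k$ and $l$ put
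$$s_n(N):=\sum_{\lambda\vdash n}m_\lambda W_c(\omega(\lambda)).$$
A sequence depending on the parameter $c$ is called \textit{regular} if either it is negligible for every $c>0$, or there is $\tau\in\frac12\mathbb Z$ such that it is $\asymp n^\tau$ for every $c>0$. Finite sums of regular sequences are regular.

\begin{theorem}\label{ThMult}
The number $d(N)$ is finite, and $\sum_{\lambda\vdash n}m_\lambda$ is polynomially bounded. If $k+l\geqslant\max(d(N),1)$, then $s_n(N)$ is regular. If $d(N)\geqslant1$, then $s_n(N)$ is not negligible for some $k,l$ with $k+l=d(N)$.
\end{theorem}

We need several lemmas. For $\nu\vdash m$ fix $m$ variables and a primitive idempotent $\epsilon_\nu\in FS_m$ of shape $\nu$. Let $N^\nu$ be the image under $\epsilon_\nu$ of the space of polynomials multilinear in these variables. Substitutions in the remaining variables act on $N^\nu$. The multiplicity of $\mu$ in $N^\nu$ is $\sum_\lambda m_\lambda c^\lambda_{\nu\mu}$, where the $c^\lambda_{\nu\mu}$ are the Littlewood--Richardson coefficients. The second assertion of the next lemma is the hook theorem of Amitsur and Regev (see~\cite{GZbook}), adapted to T-modules.

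\begin{lemma}\label{LemHook}
Each $N^\nu$ is a T-module. There is $h\in\mathbb N$ such that $\lambda_{h+1}\leqslant h$ for all shapes $\lambda$ of $N$.
\end{lemma}
\begin{proof}
Let $r$ bound the tensor powers in a presentation of $N$. A monomial multilinear in the $m$ fixed variables is obtained from one of finitely many arrangements of their letters by inserting $r'\leqslant m+r$ nonempty words into specified gaps. Filling the gaps and applying $\epsilon_\nu$, we get finitely many maps $R^{\otimes r'}\to N^\nu$. They commute with substitutions, and their images span $N^\nu$. This proves the first assertion. It also shows that $N^\nu=0$ if $\epsilon_\nu N_n=0$ for $m\leqslant n\leqslant2m+r$.

By Regev's theorem and since $\dim E<\infty$, there is $C$ with $\dim N_n\leqslant C^n$ for all $n\geqslant1$. For $\nu=(a^a)$ and $m=a^2$, the hook formula gives $D_\nu\geqslant m!/(2a)^m$, which exceeds $C^{2m+r}$ for large $a$. Then $N^\nu=0$, so no shape of $N$ contains $\nu$.
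\end{proof}

To bound the height, we pass to superalgebras, as in Kemer's theory. Let $\mathbb V$ be the superspace with the even basis $y_1,y_2,\ldots$ and the odd basis $z_1,z_2,\ldots$ Put
$$\widetilde N:=\bigoplus_nN_n\otimes_{FS_n}\mathbb V^{\otimes n},$$
where $S_n$ permutes the tensor factors according to the sign rule. In particular, $\widetilde R$ is the $H$-module superalgebra generated by $\mathbb V$ subject to the multilinear identities of $R$ rewritten by the sign rule. It is a relatively free algebra on the generators $x_i:=y_i+z_i$ for the Hopf algebra $H\otimes F\mathbb Z_2$, which acts through $E\otimes F\mathbb Z_2$. Replacing variables by monomials is compatible with the sign rule, so $\widetilde N$ is a T-module over $\widetilde R$. The even part of $\widetilde R$ satisfies the identities of $R$. A superalgebra whose even part is PI is itself PI~\cite{BC}, so $\widetilde R$ is PI. We shall apply Section~\ref{SecOperators} to $\widetilde R$ and $H\otimes F\mathbb Z_2$.

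Let $Z_p:=\{x_1,\ldots,x_p\}$. The group $G_p:=\GL_p\times\GL_p$ acts by substitutions on $y_1,\ldots,y_p$ and on $z_1,\ldots,z_p$. The highest weights of its polynomial representations are pairs of partitions $\omega$. If such a representation $U$ has finite multiplicities $m_\omega(U)$, we put
$$\langle U\rangle_n:=\sum_{|\omega|=n}m_\omega(U)W_c(\omega).$$
The following consequence of Pieri's rule is used repeatedly, together with~\eqref{EqStable}.
\begin{enumerate}
\item[(P)] Tensor an irreducible module with a fixed finite dimensional module, or restrict its part of bounded degree in some of the variables to the group acting on the other variables. The result has boundedly many irreducible constituents, and their highest weights are at a bounded distance from the original one.
\end{enumerate}

In Lemmas~\ref{LemAlt} and~\ref{LemHeight}, $Q$ is a T-module over $\widetilde R$ of height less than $p$. We use the notation of Section~\ref{SecOperators} with $Z=Z_p$.

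\begin{lemma}\label{LemAlt}
Let $f\in Q[Z]$ be a highest weight vector whose weight has $j$ coordinates at least $q$. Then $f$ is a value of a multilinear polynomial alternating in $q$ disjoint sets of size $j$. Similarly, a highest weight vector of $M$ whose weight has $e$ coordinates at least $q$ lies in $M(q)$.
\end{lemma}
\begin{proof}
Let the weight be $(\alpha;\beta)$, with $\alpha_{j_0},\beta_{j_1}\geqslant q$ and $j_0+j_1=j$. By Schur--Weyl duality, $f$ is a value of a multilinear polynomial in even variables indexed by the boxes of $\alpha$ and odd variables indexed by the boxes of $\beta$, which alternates in each column. Write these variables as the even and odd parts of new variables from $X$. For each $i\leqslant q$, alternate the union of the top $j_0$ variables in the $i$th column of $\alpha$ and the top $j_1$ variables in the $i$th column of $\beta$. Under our evaluation the permutations that mix parities give $0$. The others multiply the value by $(j_0!\,j_1!)^q$ in total. The argument for $M$ is the same.
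\end{proof}

In particular, all highest weights of $Q[Z]$ and of $M$ have fewer than $p$ nonzero coordinates. Enlarging $Z$ therefore changes neither the highest weights of $Q[Z]$ nor their multiplicities, and we write $\langle Q\rangle_n:=\langle Q[Z]\rangle_n$. The same applies to $Q'$.

\begin{lemma}\label{LemCone}
Let $M$ be a finitely generated module over a finitely generated commutative algebra $\mathcal T$. Suppose that $G_p$ acts on both, polynomially and compatibly, and that $M$ has finite multiplicities. Then either $\langle M\rangle_n$ is negligible for all $c$, or there are $\tau\in\frac12\mathbb Z$ and $D\in\mathbb N$ such that $\sum_{j=0}^D\langle M\rangle_{n+j}\asymp n^\tau$ for all $c$.
\end{lemma}
\begin{proof}
Let $\mathcal U\subset G_p$ be a maximal unipotent subgroup. The $\mathcal U$-invariants of a finitely generated commutative rational $G_p$-algebra are finitely generated (Had\v ziev--Grosshans~\cite{Grosshans}). Applying this to the square-zero extension $\mathcal T\oplus M$, we see that $M^{\mathcal U}$ is a finitely generated multigraded module over a polynomial ring. Its standard monomials form a finite disjoint union of translated coordinate orthants. Hence $m_\omega(M)$ is a finite sum of functions
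$$\#\{x\in\mathbb Z_+^r\mid\omega_0+x_1\omega_1+\ldots+x_r\omega_r=\omega\},$$
where the $\omega_i$ are pairs of partitions. They are nonzero for $i\geqslant1$, since the multiplicities are finite. It suffices to treat one such function, and by~\eqref{EqStable} we may take $\omega_0=0$.

Put $\omega(x):=\sum x_i\omega_i$. Both $b(x):=|\omega(x)|$ and $\xi(x):=\xi(\omega(x))$ are linear in $x$. Consider the rational cone $C_0:=\{x\in\mathbb R_{\geqslant0}^r\mid\xi(x)=0\}$. If $C_0=0$, then $\|\xi(x)\|\gtrsim b(x)$ on the orthant, and the sum is negligible. Suppose that $\dim C_0=a+1\geqslant1$. Each factor of the two products in $W_c(\omega(x))$ is $1+\ell(x)$, where $\ell$ is a linear form with nonnegative coefficients and $\ell(x)\leqslant2\|\xi(x)\|$. Let $v$ be the number of factors with $\ell\neq0$, and put $\tau:=a+\frac12(r-1-a+v)$.

By Hoffman's bound for systems of linear inequalities~\cite{Hoffman}, the distance from a point $x\geqslant0$ to $C_0$ is $O(\|\xi(x)\|)$. So the lattice points with $b(x)=n$ and $\|\xi(x)\|\leqslant L$, where $L\geqslant1$, lie within distance $O(L)$ of the $a$-dimensional polytope $C_0\cap\{b=n\}$. There are $O(n^aL^{r-1-a})$ of them. Summing over $L=\sqrt n,2\sqrt n,\ldots$ with the Gaussian weights gives the upper bound $O(n^\tau)$.

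For the lower bound, choose linearly independent integer vectors $v_0,\ldots,v_a\in C_0$ and extend them to a basis of $\mathbb R^r$ by standard unit vectors $v_{a+1},\ldots,v_{r-1}$. Put $L:=\lfloor\sqrt n\rfloor$ and fix a small $\epsilon>0$. Consider the points $x=(L,\ldots,L)+\sum n_iv_i$, where $0\leqslant n_i\leqslant\epsilon n$ for $1\leqslant i\leqslant a$, $0\leqslant n_i\leqslant L$ for $i>a$, and $n_0\geqslant0$ is determined by $n\leqslant b(x)<n+b(v_0)$. There are $\asymp n^aL^{r-1-a}$ such points. Each of them has $\|\xi(x)\|=O(L)$ and $W_c(\omega(x))\gtrsim L^v$.
\end{proof}

\begin{lemma}\label{LemHeight}
\begin{enumerate}
\item If $e\geqslant1$, there are $k',l'$ with $k'+l'=e$ and $a\in\mathbb N$ such that, for every $j$, $Q[Z]$ has a highest weight at a bounded distance from $aj\mathbf 1_{k',l'}$.
\item If $e\leqslant k+l$, then $\langle Q\rangle_n$ is regular.
\end{enumerate}
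\end{lemma}
\begin{proof}
(1) Take $0\neq f\in M(q_0)$, and let $V$ and $\kappa$ be given by Theorem~\ref{ThPoint}. Choose $k'$ even and $l'$ odd elements $w_1,\ldots,w_e\in\widetilde R[Z]$ whose images form a basis of $V$. Let $\Phi$ and $a$ be given by Theorem~\ref{ThSemiInv}. Denote by $\Phi[w]$ the operator obtained from $\Phi$ by replacing $\eta_i$ with $\Lm_{w_i}$ and $\Tr$ with $\delta$. Then $\kappa(\Phi[w])\neq0$, so $\Phi[w]^jf\neq0$ for all $j$.

Replace the $w_i$ by new generators $w_i^\circ$ of the same parities, taken among the $y$'s and the $z$'s. The polynomial $\Phi[w^\circ]^jf\in Q$ is nonzero, since a substitution takes it to $\Phi[w]^jf$. It is a semi-invariant of weight $aj\mathbf 1_{k',l'}$ for the group $\GL_{k'}\times\GL_{l'}$ acting on the new generators, and it has bounded degree in all other variables. Now apply (P).

(2) We use induction on the index, the case $e=0$ being trivial. Since $\langle Q\rangle_n=\langle Q'\rangle_n+\langle Q/Q'\rangle_n$, it suffices to treat $Q'$. The space $M$ lies in $Q'$ and has degree $m$ in the reserved variables. By Lemma~\ref{LemShort}, $Q'[Z]$ is a $G_p$-quotient of the tensor product of $M$ and a finite dimensional module. Thus (P) gives
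$$\langle M\rangle_{n-m}\lesssim\langle Q'\rangle_n\lesssim\sum_{j=0}^{D'}\langle M\rangle_{n-j}$$
for some $D'$. It remains to show that $\langle M\rangle_n$ is regular. By Lemmas~\ref{LemFG} and~\ref{LemCone}, this will follow from
\begin{equation}\label{EqMono}
\langle M\rangle_n\lesssim\langle M\rangle_{n+1}+\text{a negligible sequence}.
\end{equation}

Let $\mathbb V_p$ be the span of the $y_i,z_i$ with $i\leqslant p$. Consider the $G_p$-equivariant map $M\to M\otimes\mathbb V_p^*$ that sends $f$ to the function $v\mapsto\delta(\Lm_v)f$. It raises the degree in $M$ by $1$. If $M^0$ is its kernel, then $\langle M\rangle_n\lesssim\langle M\rangle_{n+1}+\langle M^0\rangle_n$ by (P).

A highest weight vector $f\in M^0$ does not involve $x_p$, and $\delta(\Lm_{x_p})f=0$. Substituting for $x_p$, we get $\delta(\Lm_w)f=0$ for all $w\in\widetilde R[Z]$. If $f$ were in $M(q_0)$, Theorem~\ref{ThPoint} would give an algebra $V$ in which all left multiplications have trace $0$. This is impossible, because $V$ is nonzero and unital. By Lemma~\ref{LemAlt}, the weight $\omega$ of $f$ has fewer than $e\leqslant k+l$ coordinates at least $q_0$. Hence $\|\xi(\omega)\|\geqslant|\omega|/(k+l)-q_0$. Since $M$ has polynomial growth, $\langle M^0\rangle_n$ is negligible, and~\eqref{EqMono} follows.
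\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMult}]
Take $h$ from Lemma~\ref{LemHook}. Then $d(N)\leqslant2h$. Let $p\geqslant h$. By Berele and Regev~\cite{BR87}, the component of degree $n$ of $\widetilde N[Z_p]$ is $\bigoplus_{\lambda\vdash n}m_\lambda S_\lambda$. Here $S_\lambda$ is a nonzero irreducible $\mathfrak{gl}(p|p)$-module with a $G_p$-constituent of highest weight
$$\bigl(\lambda_1,\ldots,\lambda_p;\ \max(\lambda'_1-p,0),\ldots,\max(\lambda'_p-p,0)\bigr).$$
By the Poincar\'e--Birkhoff--Witt theorem, $S_\lambda$ is a quotient of the tensor product of this constituent and the exterior algebra of the odd part of $\mathfrak{gl}(p|p)$. So $S_\lambda$ has boundedly many $G_p$-constituents, all with highest weights at a bounded distance from $\omega(\lambda)$. Therefore
\begin{equation}\label{EqSuper}
s_n(N)\asymp\langle\widetilde N[Z_p]\rangle_n\quad\text{for every }p\geqslant h.
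\end{equation}

The algebra $B:=\widetilde R[Z_h]$ is finitely generated and PI, so it has polynomial growth. Hence so does $\widetilde N[Z_h]$, and this bounds $\sum_{\lambda\vdash n} m_\lambda$.

Moreover, there is $p>h$ such that every multilinear element of $\widetilde N$ alternating in $p$ variables vanishes under all substitutions with values in $B$. Indeed, if $p$ is large, then in each monomial many of the $p$ variables occur in the same tensor factor and with the same basis element of $E\otimes F\mathbb Z_2$. The alternation in these variables vanishes on $B$ by Kemer's theorem.

Let $Q$ be the quotient of $\widetilde N$ by the span of all images under substitutions of the multilinear elements alternating in $p$ variables. Then $Q$ has height less than $p$, we have $Q[Z_h]=\widetilde N[Z_h]$, and $Q[Z_p]$ is a quotient of $\widetilde N[Z_p]$. Thus
$$\langle\widetilde N[Z_h]\rangle_n\leqslant\langle Q\rangle_n\leqslant\langle\widetilde N[Z_p]\rangle_n,$$
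and $s_n(N)\asymp\langle Q\rangle_n$ by~\eqref{EqSuper}.

Let $e$ be the first entry of the index of $Q$. For every $q$, the module $Q[Z_h]=\widetilde N[Z_h]$ has a highest weight with $d(N)$ coordinates at least $q$. So $e\geqslant d(N)$ by Lemma~\ref{LemAlt}. The weights from Lemma~\ref{LemHeight}(1) occur in $\widetilde N[Z_p]$, so $e\leqslant d(N)$. Now Lemma~\ref{LemHeight}(2) shows that $s_n(N)$ is regular. For $(k,l)=(k',l')$, Lemma~\ref{LemHeight}(1) shows that $s_n(N)$ is bounded away from $0$ along a subsequence.
\end{proof}

\section{Growth of polynomial $H$-identities}\label{SecGrowth}

The conjecture of Bahturin mentioned at the beginning reads as follows~\cite{GorOre}.

\begin{conjecture}
If $A$ is a finite dimensional $H$-module algebra, then the limit $\PIexp^H(A):=\lim_{n\to\infty}\sqrt[n]{c_n^H(A)}$ exists and is an integer.
\end{conjecture}

We can now prove a stronger statement.

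\begin{theorem}\label{ThMain}
Let $H$ be a Hopf algebra over a field of characteristic $0$, and let $A$ be a non-nilpotent associative $H$-module algebra. Suppose that $c_{n_0}^H(A)<n_0!$ for some $n_0\in\mathbb N$. Then there exist $d\in\mathbb N$, $t\in\frac12\mathbb Z$ and $C_1,C_2>0$ such that
$$C_1n^td^n\leqslant c_n^H(A)\leqslant C_2n^td^n\quad\text{for all }n\geqslant n_0.$$
\end{theorem}

\begin{corollary}
The integer $\PIexp^H(A)$ exists for every PI-algebra $A$ on which $H$ acts through a finite dimensional quotient. In particular, it exists if $A$ is finite dimensional and $H$ is arbitrary, and also if $A$ is PI and $H$ is finite dimensional.
\end{corollary}

Indeed, if $E$ is the image of $H$ in $\End A$, then $c_n^H(A)\leqslant(\dim E)^nc_n(A)$, where $c_n(A)$ is the ordinary codimension. This is less than $n!$ for large $n$ by Regev's theorem. For nilpotent algebras the exponent is $0$.

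One more lemma is needed to remove the assumption that $\dim E<\infty$.

\begin{lemma}\label{LemReduce}
Under the hypotheses of Theorem~\ref{ThMain}, the part $N$ of degree at least $n_0$ of $F\langle X|H\rangle/\Id^H(A)$ is a T-module over a relatively free PI-algebra $R$ on which $H$ acts through a finite dimensional quotient.
\end{lemma}
\begin{proof}
The $n_0!$ ordinary multilinear monomials are linearly dependent on $A$, so $A$ is PI. Let $I$ consist of all $a\in A$ such that every product of $n_0$ elements of $A$ with a factor from $Ha$ is zero. Then $I$ is an $H$-invariant ideal. The substitutions $x_1\mapsto hx_1$ define a right action of $H$ on the finite dimensional space $N_{n_0}$. Its kernel has finite codimension in $H$ and maps $A$ into $I$. Hence $R:=F\langle X|H\rangle/\Id^H(A/I)$ has the required properties. The identities of $A/I$ take values in $I$. Therefore multiplication defines a surjection $R^{\otimes n_0}\to N$, whose kernel is invariant under substitutions.
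\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain}]
Let $N$ be the T-module from Lemma~\ref{LemReduce}. For $n\geqslant n_0$ the number $c_n^H(A)=\sum_{\lambda\vdash n}m_\lambda D_\lambda$ is finite, and it is positive because $A$ is not nilpotent. Thus $d:=d(N)\geqslant1$, and it suffices to prove the bounds for large $n$. Choose $q$ such that all shapes of $N$ are $(d,q)$-thin. For $k+l=d$ put
$$b_n^{k,l}:=\sum m_\lambda\,n^{\tl(\lambda)}\,W_c(\omega(\lambda)),$$
where the sum is over the $(k,l)$-balanced $\lambda\vdash n$. We claim that $b_n^{k,l}$ is regular.

For large $n$, every $\lambda$ in this sum satisfies $\tl(\lambda)=\tl(\lambda\cap(q^q))$. Also, $\tl(\nu)\leqslant\tl(\lambda)$ whenever $\nu\subseteq\lambda$. Hence
$$n^{\tl(\lambda)}\asymp\sum_{\nu\subseteq\lambda\cap(q^q)}n^{\tl(\nu)}.$$
Fix $\nu$. The sum $\sum_\mu c^\lambda_{\nu\mu}$ is nonzero exactly when $\nu\subseteq\lambda$. It is bounded, since the shapes of $N$ and their subshapes have boundedly many corners. If $c^\lambda_{\nu\mu}\neq0$, then $\|\omega(\lambda)-\omega(\mu)\|\leqslant|\nu|$. By~\eqref{EqStable},
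$$s_{n-|\nu|}(N^\nu)\asymp\sum_{\lambda\vdash n,\ \lambda\supseteq\nu}m_\lambda W_c(\omega(\lambda)).$$
The shapes that are not $(k,l)$-balanced make a negligible contribution to the last sum, because $\sum m_\lambda$ is polynomially bounded. Consequently each of the two sequences
$$b_n^{k,l}\qquad\text{and}\qquad\sum_{\nu\subseteq(q^q)}n^{\tl(\nu)}s_{n-|\nu|}(N^\nu)$$
is at most a constant multiple of the other plus a negligible sequence. By Lemma~\ref{LemHook}, the $N^\nu$ are T-modules, and clearly $d(N^\nu)\leqslant d$. So the second sequence is regular by Theorem~\ref{ThMult}, and the claim follows. The term $\nu=\varnothing$ is $s_n(N)$. Hence, by the same theorem, $b_n^{k,l}$ is not negligible for at least one pair $(k,l)$.

It follows that there is $t\in\frac12\mathbb Z$ such that
$$\sum_{k+l=d}n^{-(k^2+l^2-1)/2}\,b_n^{k,l}\asymp n^t\quad\text{for every }c>0.$$
By Lemma~\ref{LemDim}, up to a negligible sequence, $d^{-n}c_n^H(A)$ lies between constant multiples of this sum for two values of $c$. Thus $c_n^H(A)\asymp n^td^n$.
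\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{ThMain} is necessary: without it $c_n^H(A)\geqslant n!$ for all $n$, and no exponential bound exists. The antipode is necessary too, since a finite dimensional module algebra over a finite dimensional bialgebra can have a non-integer exponent~\cite{GorSemi}. In our argument the antipode enters only through (S1) and (S2).
\end{remark}

\begin{remark}
Theorems~\ref{ThSimple} and~\ref{ThMain} determine the growth up to a bounded factor. We do not prove that the ratio $c_n^H(A)/(n^td^n)$ converges.
\end{remark}

\end{document}
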